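\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\MI}{\mathcal I}
\newcommand{\E}{\mathsf E}

\begin{document}

\title{\bf Dynamical entropy of a generic quantum system\\
stays close to its lower bound in the semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the coherent states dynamical entropy of a large random unitary
matrix to within $0.019$. The known bounds for its mean differ by
$1-\gamma\simeq0.423$. For quantum maps on the sphere the entropy lies between
$\ln N-1.423$ and $\ln N-1.404$, both on average and for all but an
exponentially small fraction of $N\times N$ matrices. The estimate is proved
for the three circular ensembles and for highest weight coherent states of any
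compact connected group.
\end{abstract}

\section{Introduction}

Random unitary matrices are the standard model of quantized chaotic maps
\cite{H91}. They are usually compared with such maps through their spectra, but
one may also ask how much information they produce in time. S{\l}omczy\'nski and
\.Zyczkowski \cite{SZ98} studied this question for the dynamical entropy built
on $SU(d)$ coherent states. They proved that its average over the unitary group
$U(N)$ grows like $\ln N$, and they enclosed it between two bounds whose
difference tends to $1-\gamma\simeq0.423$, where $\gamma$ is the Euler constant.
Their upper bound holds for every unitary matrix. It was therefore left open
whether a generic system asymptotically reaches this universal ceiling.

In this paper we show that it does not. In the semiclassical limit the mean
entropy stays at least $0.404$ below the ceiling, and hence within $0.019$ of
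the lower bound of \cite{SZ98}. The same is true of an individual matrix, with
probability exponentially close to one. The proof also covers the orthogonal and
symplectic ensembles, and coherent states on all flag manifolds. Extensions of
this kind were anticipated in \cite{SZ98}.

The difficulty is that the entropy is a supremum over all partitions of the
phase space. The cells may be disconnected, may have the size of a Planck cell,
and may be adapted to the matrix. We control them all through a single
parameter, the mean {\sl purity} of the cells.

\section{CS-entropy}

The coherent states (CS) entropy was introduced in \cite{SZ94} and studied
further in \cite{KSZ97,SZ98,AW18}. The inequality for the Wehrl entropy
conjectured in \cite{SZ98} has since been proved by Lieb and Solovej
\cite{LS16}. S{\l}omczy\'nski and Szczepanek \cite{SS17} considered a related
entropy based on projective measurements, and again enclosed its mean in an
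interval of length $1-\gamma$. We know of no earlier improvement of the bounds
of \cite{SZ98}. Let us recall the definitions.

Let $\mathcal H$ be a Hilbert space of dimension $N$, and let $\Omega$ be a
compact {\sl phase space} with a probability measure $m$, abbreviated to $dx$.
{\sl Coherent states} are a continuous family of unit vectors $|x\rangle$,
$x\in\Omega$, such that $N\int|x\rangle\langle x|\,dx=I$. A unitary operator $U$
determines the doubly stochastic kernel
\begin{equation}
K_U(x,y):=N|\langle y|U|x\rangle|^2 .
\end{equation}
(In \cite{SZ98} the vectors have norm $\sqrt N$; the kernel is the same.) The
outcomes of successive measurements form a stationary Markov chain
$(x_t)_{t\in\mathbb Z}$ with marginal $m$ and transition density $K_U$.

Take a finite partition $\cA=\{E_1,\dots,E_k\}$ with $m_i:=m(E_i)>0$, and let
$a_t$ be the index of the cell containing $x_t$. Write $H$ for the Shannon
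entropy and put $H(\cA):=H(a_0)$. The {\sl CS-entropy}, the {\sl CS-measurement
entropy} and the {\sl CS-dynamical entropy} are
\begin{gather}
H(U,\cA):=\lim_{t\to\infty}\frac1tH(a_1,\dots,a_t),\qquad
H_{meas}(\cA):=H(I,\cA),\\
H_{dyn}(U):=\sup_{\cA}\,[H(U,\cA)-H_{meas}(\cA)] .
\end{gather}
The entropy rate is continuous in the partition, so the supremum can be taken
over a countable family. Thus $H_{dyn}$ is a measurable function of $U$.

\section{Coherent states and circular ensembles}

Let a compact connected Lie group act unitarily and irreducibly on
$\mathbb C^d$, $d\ge2$. Let $\Omega\subset CP^{d-1}$ be the orbit of a highest
weight vector, $n$ its complex dimension, and $m$ its invariant probability
measure. For $M=1,2,\dots$ and a point $x\in\Omega$ represented by a unit vector
$\varphi$, put $|x\rangle:=\varphi^{\otimes M}$. These vectors span an
irreducible representation $\mathcal H_M$ of some dimension $N$, and they form a
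family of coherent states \cite{P86}. The {\sl semiclassical limit} is
$M\to\infty$ with $\Omega$ fixed.

The defining representation of $SU(d)$ gives the case treated in \cite{SZ98}:
$\Omega=CP^{d-1}$, $n=d-1$ and $N=\binom{M+d-1}{M}$. For $d=2$ we obtain the
spin coherent states on the sphere, with $N=M+1$.

From now on $M$ is large. The positive constants $c,C$, and those implicit in
$O(\cdot)$, depend only on the orbit $\Omega\subset CP^{d-1}$. We put
$\varepsilon:=M^{-1/5}$.

We identify $x\in\Omega$ with the projector onto $\varphi$. Then $\Omega$ is a
compact homogeneous submanifold of the Euclidean space $\mathbb E$ of Hermitian
$d\times d$ matrices, normed by $|Y|^2:=\frac12\Tr Y^2$, and $m$ is its
normalized volume. We have $|x|^2=\frac12$ and
\begin{equation}
K_I(x,y)=N\,(1-|x-y|^2)^M .
\label{KI}
\end{equation}
Since $\int K_I(x,y)\,dy=1$, Laplace's method gives
\begin{equation}
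N=\operatorname{vol}(\Omega)\,(M/\pi)^n\,\bigl(1+O(1/M)\bigr).
\label{DIM}
\end{equation}
In particular $N\ge cM$.

Let $V$ be Haar distributed on $U(N)$. The circular unitary ensemble (CUE) is
given by $U=V$. The orthogonal (COE) and symplectic (CSE) ensembles are given by
$U=B^{-1}V^TBV$. Here $B=I$ for the COE, while for the CSE $N$ is even and $B$
is the standard skew-symmetric unitary matrix. The transpose refers to any fixed
orthonormal basis. Averages over random matrices are denoted by
$\langle\cdot\rangle$.

If a real function $F(U)$ is $L$-Lipschitz in the Hilbert--Schmidt norm
$\|\cdot\|_2$, then
\begin{equation}
\mathbb P\bigl(|F-\langle F\rangle|\ge t\bigr)\le2\exp(-cNt^2/L^2).
\label{CONC}
\end{equation}
For the CUE this is the concentration inequality for the unitary group
\cite{MM13}. The other two cases follow because $V\mapsto U$ is $2$-Lipschitz.
Matrix elements of $U$ have mean zero, by invariance under a change of the phase
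of $V$. Hence (\ref{CONC}) gives, for all unit vectors $\phi,\psi$,
\begin{equation}
\bigl\langle|\langle\phi|U|\psi\rangle|^2\bigr\rangle\le C/N,\qquad
\bigl\langle|\langle\phi|U|\psi\rangle|^4\bigr\rangle\le C/N^2 .
\label{MOM}
\end{equation}

\section{Continuous entropy}

Let $\MI$ denote mutual information. The {\sl continuous entropy} of \cite{SZ98}
is
\begin{equation}
H_U:=-\iint K_U\ln K_U\,dx\,dy=-\MI(x_0;x_1).
\end{equation}
Applying Laplace's method to (\ref{KI}) once more, we find
\begin{equation}
-H_I=\ln N-n+O(M^{-1/2}).
\label{HI}
\end{equation}

It is convenient to work with the information that the past carries about the
next symbol,
\begin{equation}
R(U,\cA):=H(\cA)-H(U,\cA)=\lim_{t\to\infty}\MI(a_1;a_0,a_{-1},\dots,a_{-t}).
\end{equation}
In these terms
\begin{equation}
H_{dyn}(U)=\sup_{\cA}\,[R(I,\cA)-R(U,\cA)].
\label{DYN}
\end{equation}
By the data processing inequality, $0\le\MI(a_0;a_1)\le R(U,\cA)\le-H_U$.
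Moreover $\MI(a_0;a_1)$ tends to $-H_U$ as the partition becomes fine. This
recovers the bounds of \cite{SZ98},
\begin{equation}
H_U-H_I\le H_{dyn}(U)\le-H_I .
\label{OLD}
\end{equation}
For $SU(d)$ coherent states and the CUE, the averages of the two sides were
computed there. With $\Psi$ the digamma function, they are
\begin{equation}
\begin{split}
l_b&=\Psi(N+1)-\Psi(2)-M[\Psi(M+d)-\Psi(M+1)]=\ln N-d+\gamma+o(1),\\
u_b&=\ln N-M[\Psi(M+d)-\Psi(M+1)]=\ln N-d+1+o(1).
\end{split}
\label{LBUB}
\end{equation}

To reach the upper bound in (\ref{OLD}), a partition would have to keep all the
information carried by $K_I$ and none of that carried by $K_U$. The following
quantity shows that these demands conflict. Let $\mu_i$ be the normalized
restriction of $m$ to $E_i$, and let $\rho_i:=\int|x\rangle\langle x|\,d\mu_i(x)$
be the state of the $i$th cell. For a function of two points write
$\overline{\phi}:=\sum_im_i\iint\phi(x,x')\,d\mu_i(x)\,d\mu_i(x')$. The
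{\sl purity of the partition} is
\begin{equation}
p(\cA):=\sum_im_i\Tr\rho_i^2=\overline{(1-|x-x'|^2)^M}\in[0,1].
\label{PUR}
\end{equation}
In the next two sections we show that low purity decreases $R(I,\cA)$, while
high purity keeps $R(U,\cA)$ away from zero.

\section{Bound for CS-measurement entropy}
\label{secmeas}

We prove here that, for all large $M$ and every partition $\cA$,
\begin{equation}
R(I,\cA)\le-H_I-\frac{13}{18}\,\bigl(1-p(\cA)\bigr)+\varepsilon .
\label{MEAS}
\end{equation}
Equivalently, $H_{meas}(\cA)\ge H(\cA)+H_I+\frac{13}{18}(1-p(\cA))-\varepsilon$.

In this section $K:=K_I$, and $K^j$ is the $j$-step kernel. For a channel $W$
and an input distribution $\nu$, we write $\MI(\nu,W)$ for the mutual
information between input and output. We also put
\begin{equation}
w=w(x,x'):=e^{-M|x-x'|^2/4},\qquad\delta:=M^{-1/2}\ln^2M .
\end{equation}

\subsection{Comparison with a Gaussian channel}

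Let $\Gamma_s(x,Y):=(s/\pi)^{d^2/2}e^{-s|Y-x|^2}$ be the Gaussian channel on
$\mathbb E$. Take $j\in\{1,2\}$ and $s=M/j$. Let $T_j$ be the channel which adds
to $y\in\Omega$ a random vector $\eta$, normal to $\Omega$ at $y$, with density
proportional to $e^{-s|\eta|^2}$. Let $\mathrm{pr}:\mathbb E\to\Omega$ be a
measurable choice of a nearest point. We claim that for every $x\in\Omega$, in
total variation distance,
\begin{equation}
\|(K^jT_j)(x,\cdot)-\Gamma_s(x,\cdot)\|\le\delta,\qquad
\|K(x,\cdot)-\mathrm{pr}_*\Gamma_M(x,\cdot)\|\le\delta .
\label{TV}
\end{equation}
We shall use twice the following fact. If the ratio of two probability densities
is $1+O(\tau)$ on a set to which one of them gives mass $1-O(\tau)$, then their
distance is $O(\tau)$.

Let $r:=C_0(\ln M/M)^{1/2}$. Choose $C_0$ so large that each of the Gaussian
vectors below has length greater than $r$ with probability at most $1/M$. Near
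$x$, write $\Omega$ as a graph $y(\xi)=x+\xi+O(|\xi|^2)$ over its tangent space.
For $|\xi|,|\xi'|\le r$ we have $|y(\xi)-y(\xi')|^2=|\xi-\xi'|^2+O(r^4)$, and
the volume element is $(1+O(r^2))\,d\xi$. By (\ref{KI}) and (\ref{DIM}), the
transition density in these coordinates is
\begin{equation}
\bigl(1+O(Mr^4)\bigr)\,(M/\pi)^n\,e^{-M|\xi-\xi'|^2}.
\end{equation}
So the first two steps of the chain started at $x$ are within distance $O(Mr^4)$
of those of a Gaussian random walk. In particular, the position $\xi$ after $j$
steps is within this distance of the Gaussian law with density proportional to
$e^{-s|\xi|^2}$.

Choose a smooth family of isometries $Q_\xi$ from the normal space at $x$ to the
normal space at $y(\xi)$, with $Q_0$ the identity. The output of $T_j$ is
$Y=y(\xi)+Q_\xi\eta$, where $\eta$ is Gaussian and independent of $\xi$. On the
set $|\xi|,|\eta|\le r$, the map $(\xi,\eta)\mapsto Y$ is injective, has
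Jacobian $1+O(r)$, and satisfies $\mathrm{pr}(Y)=y(\xi)$. Also
$Y-x=\xi+\eta+O(r^2)$ there, so that
\begin{equation}
s|Y-x|^2=s|\xi|^2+s|\eta|^2+O(Mr^3).
\end{equation}
Both distances in (\ref{TV}) are therefore $O(Mr^3)$, which is less than
$\delta$ for large $M$.

The Bhattacharyya coefficient of $\Gamma_s(x,\cdot)$ and $\Gamma_s(x',\cdot)$,
that is, the integral of their geometric mean, equals $e^{-s|x-x'|^2/4}$. This
coefficient cannot decrease under $\mathrm{pr}_*$. It changes by
$O(\sqrt\delta)$ when both measures are moved by at most $\delta$. Hence
\begin{equation}
\int\sqrt{K(x,z)K(x',z)}\,dz\ge w(x,x')-O(\sqrt\delta).
\label{BC}
\end{equation}

\subsection{Information about a point inside a cell}

Next we show that, for $j=1,2$ and every probability measure $\nu$ on $\Omega$,
\begin{equation}
\MI(\nu,K^j)\ge\iint\bigl(1-w^{2/j}\bigr)\,d\nu\,d\nu-O(\delta\ln M).
\label{CELL}
\end{equation}

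We begin with the Gaussian channel. Let $\mathrm{mmse}(s)$ be the least mean
square error in estimating the input of $\Gamma_s$ from its output. The identity
of Guo, Shamai and Verd\'u \cite{GSV05} states, in our normalization, that
$\frac{d}{ds}\MI(\nu,\Gamma_s)=\mathrm{mmse}(s)$. A variance is half the mean
square distance between two independent copies, so
\begin{equation}
\mathrm{mmse}(s)=\frac12\iint|x-x'|^2
\left[\int\frac{\Gamma_s(x,Y)\,\Gamma_s(x',Y)}
{\int\Gamma_s(x'',Y)\,d\nu(x'')}\,dY\right]d\nu(x)\,d\nu(x').
\end{equation}
By the Cauchy--Schwarz inequality, the bracket is at least the squared
Bhattacharyya coefficient $e^{-s|x-x'|^2/2}$. Integration over $s$ gives
\begin{equation}
\MI(\nu,\Gamma_s)\ge\iint\bigl(1-e^{-s|x-x'|^2/2}\bigr)\,d\nu\,d\nu .
\label{GAUSS}
\end{equation}
Bounds on information in terms of pairwise Bhattacharyya coefficients are
familiar, see \cite{KT17}. We need the form (\ref{GAUSS}) because it is exact to
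first order in $s$.

Now take $s=M/j$ and $W:=K^jT_j$. By (\ref{TV}) there are channels $W^0$, $W'$
and $\Gamma'$ such that
\begin{equation}
W=(1-\delta)W^0+\delta W',\qquad\Gamma_s=(1-\delta)W^0+\delta\Gamma' .
\end{equation}
Revealing which component of $W$ was used adds at most the binary entropy
$h(\delta)$ to the information. Moreover, information is convex in the channel.
Therefore
\begin{equation}
\MI(\nu,K^j)\ge\MI(\nu,W)\ge(1-\delta)\,\MI(\nu,W^0)-h(\delta)
\ge\MI(\nu,\Gamma_s)-\delta\,\MI(\nu,\Gamma')-h(\delta).
\end{equation}
Since $|Y|^2\le2|Y-x|^2+1$, we have
$\Gamma'(x,Y)\le\delta^{-1}\Gamma_s(x,Y)\le e\,\delta^{-1}M^{d^2/2}\,\Gamma_1(0,Y)$.
The information $\MI(\nu,\Gamma')$ is at most the mean relative entropy of
$\Gamma'(x,\cdot)$ with respect to $\Gamma_1(0,\cdot)$, so it is $O(\ln M)$.
Together with (\ref{GAUSS}) this proves (\ref{CELL}).

\subsection{Three consecutive measurements}

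Given $x_{-1}$, the symbols $a_{-1},a_{-2},\dots$ are independent of
$(a_0,a_1)$. Hence $R(I,\cA)\le\MI(a_1;a_0,x_{-1})$, which is Birch's bound for
a function of a Markov chain \cite{B62}. The Markov property and the chain rule
give
\begin{equation}
\begin{split}
-H_I&=\MI(x_1;x_0,x_{-1})\\
&=\MI(a_1;a_0,x_{-1})+\MI(x_1;a_0,x_{-1}\,|\,a_1)+\MI(x_1;x_0\,|\,a_0,x_{-1})\\
&\ge R(I,\cA)+\MI(x_1;x_{-1}\,|\,a_1)+\MI(x_1;x_0\,|\,a_0,x_{-1}).
\end{split}
\label{CHAIN}
\end{equation}
Each of the last two terms involves only one cell. The relative position of
different cells, over which we have no control, has dropped out.

The chain is reversible, so (\ref{CELL}) with $j=2$ yields
\begin{equation}
\MI(x_1;x_{-1}\,|\,a_1)=\sum_im_i\,\MI(\mu_i,K^2)\ge\overline{1-w}-O(\delta\ln M).
\label{TERM1}
\end{equation}
For the other term put $K_i(z):=\int K(x,z)\,d\mu_i(x)$. Given $a_0=i$ and
$x_{-1}=z$, the point $x_0$ has the law $K(x,z)\,d\mu_i(x)/K_i(z)$, and $x_1$ is
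obtained from it through $K$. We apply (\ref{CELL}) with $j=1$ to this law and
average over $i$ and $z$:
\begin{equation}
\MI(x_1;x_0\,|\,a_0,x_{-1})\ge\sum_im_i\iint(1-w^2)
\left[\int\frac{K(x,z)K(x',z)}{K_i(z)}\,dz\right]d\mu_i\,d\mu_i-O(\delta\ln M).
\end{equation}
As $\int K_i\,dz=1$, the Cauchy--Schwarz inequality and (\ref{BC}) show that the
bracket is at least $w^2-O(\sqrt\delta)$. Thus
\begin{equation}
\MI(x_1;x_0\,|\,a_0,x_{-1})\ge\overline{w^2(1-w^2)}-O(\sqrt\delta).
\label{TERM2}
\end{equation}

For $0\le w\le1$ we have
\begin{equation}
(1-w)+w^2(1-w^2)-\frac{13}{18}(1-w^4)=\frac{1-w}{18}\,(5w^3+5w^2-13w+5)\ge0 .
\label{POLY}
\end{equation}
Indeed, the cubic attains its minimum on $[0,1]$ at $w=(\sqrt{220}-5)/15$, where
it exceeds $0.03$. Finally, $e^{-Mt}-(1-t)^M\le1/M$ for $0\le t\le1$, so
(\ref{PUR}) gives $\overline{w^4}\le p(\cA)+1/M$. We insert (\ref{TERM1}) and
(\ref{TERM2}) into (\ref{CHAIN}) and use (\ref{POLY}). Since
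$\sqrt\delta=o(\varepsilon)$, this proves (\ref{MEAS}).

\section{Bound for CS-entropy of a random matrix}

We now prove that in each of the three ensembles, with probability at least
$1-e^{-cN}$,
\begin{equation}
R(U,\cA)\ge0.41\,p(\cA)^2-\varepsilon\qquad
\text{for all partitions $\cA$ simultaneously.}
\label{RAND}
\end{equation}

Put $f(u):=u\ln u-u+1\ge0$. For a matrix $U$ and density matrices $\rho,\sigma$
let
\begin{equation}
K_U(\rho,\sigma):=N\Tr(\sigma U\rho U^*)=N\|\sigma^{1/2}U\rho^{1/2}\|_2^2 .
\end{equation}
For unitary $U$, the event $a_0=i$, $a_1=j$ has probability
$m_im_jK_U(\rho_i,\rho_j)$. Therefore
\begin{equation}
R(U,\cA)\ge\MI(a_0;a_1)=\sum_{i,j}m_im_j\,f\bigl(K_U(\rho_i,\rho_j)\bigr).
\label{TWO}
\end{equation}

\subsection{Gaussian matrices}

Let $G$ be an $N\times N$ matrix with independent centered complex Gaussian
entries of variance $1/N$. We show that
\begin{equation}
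\bigl\langle f(K_G(\rho,\sigma))\bigr\rangle\ge0.41\,\Tr\rho^2\,\Tr\sigma^2 .
\label{GIN}
\end{equation}
The variable $X:=K_G(\rho,\sigma)$ has the form $\sum_l\lambda_l\zeta_l$. Here
the $\zeta_l$ are independent exponential variables of mean one, and the
$\lambda_l$ are the eigenvalues of $\rho\otimes\sigma$. The mean
$\langle f(X)\rangle$ equals $1-\gamma$ minus the subentropy \cite{JRW94} of
$\rho\otimes\sigma$. The largest subentropy at a given purity is known
\cite{JM14,ZZM26}. Inequality (\ref{ENV}) below is the dimension-free form of
this result, see \cite{ZZM26}, and we include its short proof.

Let $\lambda:=(\sum_l\lambda_l^2)^{1/2}$ and $X_\lambda:=1-\lambda+\lambda\zeta$,
with $\zeta$ exponential of mean one. The function $(v-\ln(1+v))/v^2$ is
decreasing, and $\lambda_l\le\lambda$. Hence, for $t>0$,
\begin{equation}
\sum_l\,[t\lambda_l-\ln(1+t\lambda_l)]\ge t\lambda-\ln(1+t\lambda).
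\end{equation}
This says that $\langle e^{-tX}\rangle\ge\langle e^{-tX_\lambda}\rangle$. Both
variables have mean one, and
$f(u)=\int_0^\infty[e^{-tu}-e^{-t}+t(u-1)e^{-t}]\,t^{-2}dt$. It follows that
\begin{equation}
\langle f(X)\rangle\ge\langle f(X_\lambda)\rangle=:J(\lambda).
\label{ENV}
\end{equation}

By Taylor's formula,
\begin{equation}
g(\lambda):=\frac{J(\lambda)}{\lambda^2}
=\int_0^1(1-t)\left\langle\frac{(\zeta-1)^2}{1+t\lambda(\zeta-1)}\right\rangle dt ,
\end{equation}
so $g$ is convex on $(0,1]$. Put $\Lambda(\lambda):=\langle\ln X_\lambda\rangle$.
For $\lambda<1$, integration by parts gives
\begin{equation}
\Lambda=\ln(1-\lambda)+\theta,\qquad J=\ln(1-\lambda)+\lambda(1+\theta),\qquad
\theta:=\int_0^\infty\frac{e^{-v}\,dv}{v+(1-\lambda)/\lambda}.
\end{equation}
Also $J'=\langle(\zeta-1)\ln X_\lambda\rangle=(J-\Lambda)/\lambda$, whence
$g'=-(J+\Lambda)/\lambda^3$. At $\lambda=3/4$ the series for the exponential
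integral gives
\begin{equation}
\theta=e^{1/3}\Bigl(\ln3-\gamma+\frac13-\frac1{36}+\frac1{486}-\frac1{7776}+\cdots\Bigr)
\in(1.1567,\,1.1569).
\end{equation}
At this point $J+\Lambda=\frac34+\frac74\theta-2\ln4>0$, so $g'(3/4)<0$. A
convex function lies above its tangent, and so on the whole interval $(0,1]$
\begin{equation}
g(\lambda)\ge g(\tfrac34)+\tfrac14\,g'(\tfrac34)=\frac{24+8\theta-16\ln4}{27}>0.41 .
\end{equation}
As $\lambda^2=\Tr\rho^2\,\Tr\sigma^2$, this proves (\ref{GIN}).

\subsection{Fixed families of states}

For probability measures $\alpha,\beta$ on the set of density matrices define
\begin{equation}
F_U(\alpha,\beta):=\iint f\bigl(K_U(\rho,\sigma)\bigr)\,d\alpha(\rho)\,d\beta(\sigma),
\qquad p(\alpha):=\int\Tr\rho^2\,d\alpha(\rho).
\end{equation}
Call $\alpha$ {\sl balanced} if $\int\rho\,d\alpha\le2I/N$. Suppose that
$\alpha$ and $\beta$ are balanced, and that $\alpha$ is carried by states of
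rank at most $q$, where $q\le N/2$. We claim that
\begin{gather}
\mathbb P\bigl(|F_U-\langle F_U\rangle|\ge t\bigr)\le2\exp(-cN^2t^2/\ln^2N),
\label{FCONC}\\
|\langle F_U\rangle-\langle F_G\rangle|\le C\sqrt{q/N}.
\label{FMEAN}
\end{gather}
Both proofs use the following consequences of $\frac d{ds}f(s^2)=4s\ln s$:
\begin{align}
|f(u)-f(v)|&\le2\ln N\,(1+\sqrt u+\sqrt v)\,|\sqrt u-\sqrt v|&&(0\le u,v\le N),
\label{LIP1}\\
|f(u)-f(v)|&\le4\,(1+u+v)\,|\sqrt u-\sqrt v|&&(u,v\ge0).
\label{LIP2}
\end{align}

Let $U,U'$ be unitary. Then $K_U\le N$ and
$|\sqrt{K_U}-\sqrt{K_{U'}}|^2\le K_{U-U'}$. Since the measures are balanced,
\begin{equation}
\iint K_U\,d\alpha\,d\beta\le2,\qquad
\iint K_{U-U'}\,d\alpha\,d\beta\le\frac4N\,\|U-U'\|_2^2 .
\end{equation}
By (\ref{LIP1}) and the Cauchy--Schwarz inequality, $U\mapsto F_U$ is Lipschitz
with constant $CN^{-1/2}\ln N$. So (\ref{FCONC}) follows from (\ref{CONC}).

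To prove (\ref{FMEAN}), fix $\rho$ and a $q$-dimensional subspace $S$ containing
its range. There is a $q$-dimensional subspace $S'$ such that the law of $U|_S$
is invariant under left multiplication by the unitaries that fix $S'$ pointwise.
For the CUE any $S'$ will do. For the other ensembles take $S'=B^{-1}\bar S$.
Indeed, if a unitary $Q$ fixes $S$ pointwise, then replacing $V$ by $VQ$
multiplies $U|_S$ on the left by $B^{-1}Q^TB$.

Let $A$ be the component of $U|_S$ in $S'$. By this invariance and the polar
decomposition we may write $U|_S=A+W(I-A^*A)^{1/2}$, where
$W:S\to S'^{\perp}$ is a uniformly distributed isometry. For a unit vector
$\psi\in S$, (\ref{MOM}) gives
\begin{equation}
\bigl\langle\|(U-W)\psi\|^2\bigr\rangle\le2\bigl\langle\|A\psi\|^2\bigr\rangle\le Cq/N .
\end{equation}
In the same way, split $G|_S=G_1+G_2$ into its components in $S'$ and
$S'^\perp$. The isometry in the polar decomposition of $G_2$ is also uniformly
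distributed. We couple $U$ and $G$ so that it equals $W$. Using
$(1-\sqrt t)^2\le(1-t)^2$ we get
\begin{equation}
\bigl\langle\|(G-W)\psi\|^2\bigr\rangle\le\bigl\langle\|G_1\psi\|^2\bigr\rangle
+\bigl\langle\|(I-G_2^*G_2)\psi\|^2\bigr\rangle=2q/N .
\end{equation}
Since $\beta$ is balanced, it follows that
\begin{equation}
\int\Bigl\langle\bigl|\sqrt{K_U(\rho,\sigma)}-\sqrt{K_G(\rho,\sigma)}\bigr|^2\Bigr\rangle
d\beta(\sigma)\le2\bigl\langle\|(U-G)\rho^{1/2}\|_2^2\bigr\rangle\le Cq/N .
\end{equation}
By convexity and (\ref{MOM}) we have $\langle K_U(\rho,\sigma)^2\rangle\le C$,
and likewise $\langle K_G(\rho,\sigma)^2\rangle\le2$. Now (\ref{LIP2}), the
Cauchy--Schwarz inequality and integration over $\rho$ give (\ref{FMEAN}).

As a first application, let $\alpha=\beta$ be the law of $|x\rangle\langle x|$
under $m$. Then $q=1$, $F_U=-H_U$, and
$\langle F_G\rangle=\langle\zeta\ln\zeta\rangle=1-\gamma$. In all three
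ensembles we obtain
\begin{equation}
\langle H_U\rangle=-(1-\gamma)+O(N^{-1/2}),\qquad
\mathbb P\bigl(|H_U+1-\gamma|\ge N^{-1/4}\bigr)\le e^{-N}.
\label{HU}
\end{equation}

\subsection{All partitions at once}

We replace a partition by a random sample drawn from it, following Maurey's
empirical method \cite{P81}. Put $q:=\lceil\sqrt N\rceil$ and
$l:=\lceil N\ln^2N\rceil$. A {\sl sample} is an array of points
$x_{uv}\in\Omega$, $1\le u\le l$, $1\le v\le q$. It defines the states
$\hat\rho_u:=q^{-1}\sum_v|x_{uv}\rangle\langle x_{uv}|$ and their empirical
measure $\alpha$. We call the sample balanced if $\alpha$ is balanced.

We first show that, with probability at least $1-e^{-cN}$, the matrix $U$ has
the following two properties:
\begin{gather}
F_U(\alpha,\beta)\ge0.41\,p(\alpha)\,p(\beta)-2N^{-1/4}\ln^3N
\quad\text{for all pairs of balanced samples,}
\label{GOOD1}\\
\iint K_U(x,y)^2\,dx\,dy\le C_1 .
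\label{GOOD2}
\end{gather}

For (\ref{GOOD1}), measure the distance between samples by
$\max_{u,v}|x_{uv}-x'_{uv}|$, and choose a maximal $N^{-6}$-separated set of
balanced samples. It has at most $\exp(Clq\ln N)\le\exp(CN^{3/2}\ln^3N)$
elements. For each pair from this set we apply (\ref{GIN}), (\ref{FMEAN}), and
(\ref{FCONC}) with $t=N^{-1/4}\ln^3N$. A given pair deviates from its mean by
more than $t$ with probability at most $2\exp(-cN^{3/2}\ln^4N)$. So, outside an
event of probability less than $e^{-N}$, no pair does.

Now move every point of two samples by at most $N^{-6}$. Each state changes by
at most $2\sqrt M N^{-6}$ in trace norm, and each $K_U(\hat\rho,\hat\sigma)$
changes by $O(N^{-9/2})$. By (\ref{LIP2}), $F_U$ changes by $O(1/N)$, and so do
the purities. Hence the estimate extends to all balanced samples, which proves
(\ref{GOOD1}).

For (\ref{GOOD2}), note that $D\mapsto(\iint K_D^2\,dx\,dy)^{1/4}$ is a seminorm
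on matrices. It is bounded by $\|D\|_2$, because $K_D\le N\|D\|_2^2$ and
$\iint K_D\,dx\,dy=\|D\|_2^2/N$. Thus it is $1$-Lipschitz. Its mean is bounded
by (\ref{MOM}), so (\ref{CONC}) gives (\ref{GOOD2}) for a suitable constant
$C_1$.

Fix $U$ satisfying (\ref{GOOD1}) and (\ref{GOOD2}), and let $\cA$ be any
partition. Draw $l$ cells independently with probabilities $m_i$. From each
chosen cell draw $q$ independent points with law $\mu_i$. Let $\alpha$ come from
this sample and $\beta$ from an independent copy, and let $\E$ denote the
average over both.

The states $\hat\rho_u$ are independent, satisfy $0\le\hat\rho_u\le I$, and have
mean $I/N$. For such matrices the matrix Chernoff inequality \cite{T12} states
that $\|\sum_u\hat\rho_u\|\ge2l/N$, in operator norm, with probability at most
$N(e/4)^{l/N}$. This is less than $1/N$. Convexity of the purity gives
$\E\,p(\alpha)\ge p(\cA)$. Since $F_U\ge0$ also for unbalanced samples,
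(\ref{GOOD1}) yields
\begin{equation}
\E F_U(\alpha,\beta)\ge0.41\,p(\cA)^2-2N^{-1/4}\ln^3N-2/N .
\label{LOW}
\end{equation}

It remains to compare the left side with (\ref{TWO}). Suppose that $\hat\rho$
and $\hat\sigma$ were drawn from the cells $E_i$ and $E_j$. Then
$\hat K:=K_U(\hat\rho,\hat\sigma)$ is an average of $q^2$ values of $K_U(x,y)$,
and its mean is $\kappa:=K_U(\rho_i,\rho_j)$. Two of these values are
independent unless they share a point. So the variance of $\hat K$ is at most
$v_{ij}:=2q^{-1}\iint K_U^2\,d\mu_i\,d\mu_j$. By Jensen's inequality and
$\ln(1+t)\le\sqrt t$, conditionally on the two cells,
\begin{equation}
\E f(\hat K)-f(\kappa)=\E\Bigl[\hat K\ln\frac{\hat K}{\kappa}\Bigr]
\le\kappa\ln\Bigl(1+\frac{v_{ij}}{\kappa^2}\Bigr)\le\sqrt{v_{ij}} .
\end{equation}
(If $\kappa=0$, the left side vanishes.) Averaging over the cells and using
(\ref{GOOD2}), we get
\begin{equation}
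\E F_U(\alpha,\beta)\le\MI(a_0;a_1)+\sqrt{2C_1/q}.
\label{UP}
\end{equation}
The error terms in (\ref{LOW}) and (\ref{UP}) are $o(\varepsilon)$ and do not
depend on $\cA$. Together with (\ref{TWO}), this proves (\ref{RAND}).

\section{Bounds for CS-dynamical entropy}

We insert (\ref{MEAS}) and (\ref{RAND}) into (\ref{DYN}). With probability at
least $1-e^{-cN}$,
\begin{equation}
H_{dyn}(U)\le-H_I-\min_{0\le p\le1}\Bigl[\frac{13}{18}(1-p)+0.41\,p^2\Bigr]
+2\varepsilon .
\label{TRADE}
\end{equation}
The minimum is attained at $p\simeq0.88$ and equals
\begin{equation}
\frac{13}{18}-\frac{(13/18)^2}{1.64}>0.4041 .
\end{equation}
On the exceptional event we still have $H_{dyn}(U)\le-H_I$, so this event
increases the bound for the mean by at most $e^{-cN}$. Lower bounds, for a
typical matrix and for the mean, follow from (\ref{OLD}) and (\ref{HU}).
Substituting (\ref{HI}), we arrive at our main result.

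\medskip\noindent{\bf Theorem.} {\it Let $\Omega$ be a highest weight orbit of
complex dimension $n$. There are $c>0$ and $M_0$, depending only on $\Omega$,
with the following property. If $M\ge M_0$ and $U$ is drawn from the CUE, the
COE or (for even $N$) the CSE on $\mathcal H_M$, then
\begin{equation}
\ln N-n-(1-\gamma)-M^{-1/5}\;\le\;H_{dyn}(U)\;\le\;\ln N-n-0.404
\label{MAIN}
\end{equation}
with probability at least $1-e^{-cN}$. The mean $\langle H_{dyn}\rangle$
satisfies the same two bounds.}
\medskip

Note that $(1-\gamma)-0.404<0.0188$. For $SU(d)$ coherent states and the CUE,
comparison with (\ref{LBUB}) therefore gives, for all large $M$,
\begin{equation}
l_b\;\le\;\bigl\langle H_{dyn}^{SU(d)}\bigr\rangle\;\le\;l_b+0.019 .
\end{equation}
The previous upper bound was $u_b=l_b+0.4227\ldots+o(1)$.

For quantum maps on the sphere we have $n=1$ and $N=2j+1$. For large spin $j$
the theorem gives
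\begin{equation}
\ln N-1.423\;\le\;\bigl\langle H_{dyn}^{SU(2)}\bigr\rangle\;\le\;\ln N-1.404 ,
\end{equation}
in place of the upper bound $\ln N-1+1/N$.

The proof also shows which partitions matter. The bracket in (\ref{TRADE})
exceeds $0.4229>1-\gamma$ whenever $p\le2/3$. Hence, for large $M$ and a typical
matrix, a partition of purity at most $2/3$ gives less dynamical entropy than a
sufficiently fine one. Only partitions whose cells carry fairly pure states can
approach the supremum.

\section{Conclusions}

By (\ref{MAIN}), the dynamical entropy of a generic quantum system falls short
of the universal bound $-H_I$ by an amount between $0.404$ and $0.423$ in the
semiclassical limit. These two numbers do not depend on the phase space or on
the symmetry class. The deficit cannot be removed by adapting the partition to
the matrix. Cells that are mixed enough to average out the fluctuations of the
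Husimi function of $U|x\rangle$ also increase the measurement entropy, relative
to the entropy of the partition.

The interval of uncertainty left in \cite{SZ98} is reduced by a factor of more
than twenty-two, but it is not closed. We have not proved that
$\langle H_{dyn}\rangle-\ln N$ converges, and we have not estimated $M_0$. We
expect the limit to exist and to equal the lower value $-n-1+\gamma$. A proof
would require an estimate of the measurement entropy that, unlike (\ref{MEAS}),
is exact to first order for cells much smaller than a Planck cell.

\end{document}
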